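# Informational power of quantum measurements at finite blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The informational power of a quantum measurement is additive, so entangled inputs cannot raise the asymptotic rate of communication through it. We prove that additivity persists at finite blocklength. For every measurement with finitely many outcomes and every fixed error probability in $(0,1)$, the number of bits carried by $n$ uses is given by a single-system optimization, up to $O(\log^2 n)$. The constant does not depend on the dimension. For positive dispersion the remainder is $O(\log n)$. For regular nonsingular measurements we find the exact third-order term, and entanglement gains only $O(1)$ bits. At zero error, in contrast, the gain in rate can be arbitrarily large.

## I. Introduction

When messages are read by a fixed detector, the sender can only choose the states that enter it. Dall'Arno, D'Ariano and Sacchi [1] defined the informational power $W(\Pi)$ of a measurement $\Pi$ as the largest mutual information attainable in this way, and proved that it is additive (see also [2,3]).

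How much can entanglement help when the detector is used only $n$ times? Let $M(n,\varepsilon)$ be the largest number of messages that can be sent with average error at most $\varepsilon$. Let $M_\otimes(n,\varepsilon)$ be the same number for product codewords. The strong converse of [4] bounds $\log(M/M_\otimes)$ by $O(\sqrt n)$. Tomamichel and Tan [5] found the $\sqrt n$ term for product codewords. Song and Fang [6] recently proved that this term is optimal for several classes of channels, including all entanglement-breaking ones. This gives $\log(M/M_\otimes)=o(\sqrt n)$, the best general bound known to us.

We reduce this bound to $O(\log^2n)$ for every measurement with $N$ outcomes, by proving that both $\log M$ and $\log M_\otimes$ equal

$$\max_R\Big[nI(R)+\sqrt{nV(R)}\,\Phi^{-1}(\varepsilon)\Big]+O_{N,\varepsilon}(\log^2n).\tag{1}$$

Here $R$ is an ensemble on one system, with mutual information $I(R)$ and dispersion $V(R)$, and $\Phi$ is the standard normal distribution function. The two terms must be maximized together, because the second-order expansion can have superlogarithmic corrections [6,7]. For regular nonsingular measurements we further prove

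$$\log M(n,\varepsilon)=nW+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1).\tag{2}$$

Equation (2) was known for classical channels [7,8]. Logarithmic remainders have also been obtained for the different problem in which sender and receiver share entanglement [9].

The usual route to additivity conditions each outcome on the previous ones. That argument applies equally to classical codes with feedback, which can gain order $\sqrt n$ [10], so it cannot give Eq. (1). We condition each outcome on *all* the others.

The proof combines three known tools. The first is the solution of Stein's equation [11], used with a monotonicity argument similar to that of [12]. The second is the gap in Han's inequality [13], which controls how close a distribution is to a mixture of products [14]. The third is a weighted reference distribution in the spirit of [8].

Section II contains the definitions and the bound for product codewords. Section III proves the converse for entangled codewords. Section IV treats regular measurements, stabilizer measurements and zero error. Section V concludes.

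## II. Informational power at finite blocklength

Let $\Pi=\{\Pi_a\}_{a=1}^N$ be a POVM with nonzero elements on a finite-dimensional space, and let $p_\rho(a)=\operatorname{Tr}[\rho\Pi_a]$. Logarithms are natural. We write $H$ for entropy, $D$ for relative entropy, and

$$V(p\|q)=\operatorname{Var}_p\log(p/q),\qquad h(p,q)=\|\sqrt p-\sqrt q\|_2 .$$

Recall that $h^2$ is jointly convex and that $h^2\le D\le\chi^2$.

Set $z=\Phi^{-1}(\varepsilon)$ and $\lambda=\log n$. Unless stated otherwise, the constants $C,c$ and those implicit in $\lesssim$ depend only on $N$ and $\varepsilon$. We take $n$ large, since bounded $n$ can be absorbed in the constants. We often use $\sum_ap(a)|\log p(a)|^k\lesssim1$ for $k\le4$.

For an ensemble $R=\{w_i,\rho_i\}$ put $q_R=\sum_iw_ip_{\rho_i}$ and

$$I(R)=\sum_iw_iD(p_{\rho_i}\|q_R),\qquad V(R)=\sum_iw_iV(p_{\rho_i}\|q_R)\lesssim1 .$$

By Carathéodory's theorem, $N+2$ states suffice to reproduce $q_R$, $I(R)$ and $V(R)$.

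The informational power is $W=\max_RI(R)$. All maximally informative ensembles have the same output distribution $q^*$. It has full support and satisfies $D(p_\rho\|q^*)\le W$ for all $\rho$ [5]. Hence all terms on the right of the identity

$$W-I(R)=D(q_R\|q^*)+\sum_iw_i\big[W-D(p_{\rho_i}\|q^*)\big]\tag{3}$$

are nonnegative.

**Definition 1.** The informational power at blocklength $n$ and error $\varepsilon\in(0,1)$ is

$$W_{n,\varepsilon}(\Pi)=\max_R\big[nI(R)+z\sqrt{nV(R)}\big].$$

We denote by $V_-$ and $V_+$ the least and greatest dispersion of a maximally informative ensemble. We set $V_\varepsilon=V_-$ for $\varepsilon<1/2$, and $V_\varepsilon=V_+$ otherwise.

**Proposition 1.** For $\eta\le1/2$, replacing $\Pi_a$ by $\Pi_a^\eta=(1-\eta)\Pi_a+\eta\mathbb 1/N$ changes $I(R)$ and $\sqrt{V(R)}$ by at most $C\eta^{1/8}$.

*Proof.* Let $Y\sim p$, and obtain $Y'\sim p^\eta$ by resampling $Y$ uniformly with probability $\eta$. Then $\log p(Y)-\log p^\eta(Y')=O(\sqrt\eta)$, unless $Y$ is resampled or $p(Y)\le\sqrt\eta$. This exception has probability $O(\sqrt\eta)$, and both logarithms have bounded fourth moments. Their $L^2$ distance is therefore $O(\eta^{1/8})$.

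Applying this to each $p_{\rho_i}$ and to $q_R$, we see that $\iota=\log[p_{\rho_i}(Y)/q_R(Y)]$ changes by $O(\eta^{1/8})$ in $L^2$. Finally, $I=\mathbb E\iota$ and $\sqrt V=\|\iota-\mathbb E[\iota|i]\|_2$. ∎

In particular, $I$ and $V$ are continuous on the compact set of ensembles of $N+2$ states. The extrema in Definition 1 are thus attained.

### A. Product codewords

The lower bound is a uniform version of the standard random-coding argument.

**Proposition 2.** $\log M_\otimes(n,\varepsilon)\ge W_{n,\varepsilon}(\Pi)-C\log n$.

*Proof.* Take an optimal $R$ with at most $N+2$ states. Set $n_i=\lfloor nw_i\rfloor$ and use only $n'=\sum_in_i$ systems. Draw codewords uniformly among the sequences that contain each $\rho_i$ exactly $n_i$ times. These sequences have total $w^{\otimes n'}$-probability at least $n^{-C}$, so the average output distribution is at most $n^Cq_R^{\otimes n'}$.

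Let $\iota_n$ be the sum of the $n'$ independent terms $\log(p_{\rho_i}/q_R)$ for the transmitted codeword. Threshold decoding of $M$ messages has expected error at most

$$\Pr[\iota_n\le\theta]+Mn^Ce^{-\theta}.$$

We have $\log p_{\rho_i}\le\log(p_{\rho_i}/q_R)\le\log(1/w_i)$ and $nw_i-n_i\le\min(1,nw_i)$. Thus $\iota_n$ has mean $nI(R)-O(\lambda)$ and variance $v=nV(R)-O(\lambda^2)$.

The states actually used have $w_i\ge1/n$. Separating the outcomes of probability below $n^{-2}$ shows that the third absolute central moments sum to $O(\lambda v+1)$. Use the Berry–Esseen theorem if $\sqrt v$ exceeds a large multiple of $\lambda$, and Chebyshev's inequality otherwise. In both cases $\theta=W_{n,\varepsilon}-C'\lambda$ gives $\Pr[\iota_n\le\theta]\le\varepsilon-1/n$. Take $M=\lfloor e^\theta n^{-C-1}\rfloor$, or $M=1$ if this vanishes. ∎

## III. Evaluation for entangled codewords

We treat two cases together.

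* **Case A:** $\Pi$ is arbitrary, and constants depend only on $N$ and $\varepsilon$.
* **Case B:** $V_->0$, and constants may also depend on $\Pi$.

All constants are locally uniform in $\varepsilon$. Define

$$\omega(q)=2N\log\big(1+\sqrt n\,h(q,q^*)\big),\qquad F=\max_R\big[nI(R)+z\sqrt{nV(R)}+\omega(q_R)\big],$$

so that $F=W_{n,\varepsilon}+O(\lambda)$. Until Sect. III E we replace $\Pi$ by $\Pi^\eta$ with $\eta=n^{-8}$, keeping the original $W$ and $q^*$. By Prop. 1 this changes $F$ by $O(1)$.

Let $P$ be the distribution of the outcomes $y=(y_1,\dots,y_n)$ on an arbitrary state of $n$ systems. Write $y_{-j}$ for all outcomes except the $j$th, and $\rho_j$ for the state of system $j$ conditioned on $y_{-j}$. The only quantum fact that we need is

$$p_j(a):=P(a|y_{-j})=\operatorname{Tr}[\rho_j\Pi^\eta_a].\tag{4}$$

**Proposition 3.** There is a distribution $Q$, independent of the input state, such that

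$$P\{y:\ \log[P(y)/Q(y)]\le F+r\}\ge\varepsilon ,$$

where $r=C\lambda^2$ in case A and $r=C$ in case B.

The proof occupies Sects. III A–D.

### A. A self-consistent change of measure

*The reference distribution.* Let $n_a$ count the occurrences of $a$ in $y$, and let $\tau(a)=n_a/n$. Define

$$Q(y)\propto\prod_af_a(n_a),\qquad f_a(k)=(k/e)^k\Big(1+\big|\sqrt k-\sqrt{nq^*(a)}\big|\Big)^{-2}.$$

By Stirling's formula, at most $Ce^{nH(\tau)}\sqrt n\prod_a(n_a+1)^{-1/2}$ sequences have given counts. The largest count cancels the factor $\sqrt n$. The sums over the other counts are bounded, because $\sum_k(k+1)^{-1/2}(1+|\sqrt k-t|)^{-2}\lesssim1$ uniformly in $t$. Hence

$$-\log Q(y)\le nH(\tau)+\omega(\tau)+C.\tag{5}$$

As a function of $y_j=a$, the value $Q(y)$ is proportional to $q_j(a):=f_a(k+1)/[nf_a(k)]$, where $k$ counts $a$ in $y_{-j}$. Since $\log[q_j(y_j)/\tau(y_j)]=O(n_{y_j}^{-1/2})$, we have

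$$\sum_j\log^2[q_j(y_j)/\tau(y_j)]\lesssim1.\tag{6}$$

*A local standard deviation.* For a positive distribution $p$ and a positive vector $q$, define $\xi\ge0$ by

$$\xi(p,q,a)^2=\sum_bp(b)\Big[\log\frac{p(b)}{q(b)}-\log\frac{p(a)}{q(a)}\Big]_+^2 .$$

Then $\sum_ap(a)\xi(p,q,a)^2=V(p\|q)$.

Let $\mu$ be a distribution of full support on outcome sequences. **From now on $Y\sim\mu$, and expectations refer to $\mu$.** Let $\mu_j$ be the law of $Y_j$ given $Y_{-j}$, and let $\mathbb E_j$, $\operatorname{Var}_j$, $\operatorname{Cov}_j$ refer to this law. Put

$$\ell_j=\log\frac{\mu_j}{q_j},\quad\xi_j=\xi(\mu_j,q_j,Y_j),\quad V_j=\mathbb E_j\xi_j^2,\quad\beta^2=\sum_j\xi_j^2,\quad\bar\beta^2=\sum_jV_j .$$

Choose $U=C\sqrt n$ so that $nV(R)\le U^2$ for all $R$. We choose $L\le U$ and a function $\alpha(y)$ as follows.

* In case A, set $L=C_1\lambda^2$ and let $\alpha$ be $\beta$ clipped to $[L,U]$. The constant $C_1\ge1$ is fixed at the end, and until then no implicit constant depends on it.
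* In case B, compactness and Prop. 1 give $\delta,c>0$ such that $I(R)\ge W-\delta$ implies $q_R\ge c$ and $V(R)\ge c^2$. Set $L=c\sqrt n$ and let $\alpha$ be $\bar\beta$ clipped to $[L,U]$.

With $m=\lfloor n/2\rfloor$, define

$$\sigma=\frac1{n-m}\sum_{k=m+1}^n\binom nk^{-1}\sum_{|J|=k}\mathbb E[\alpha|Y_J]\ \in[L,U].$$

*The weight.* The normal hazard function $\Psi=\Phi'/(1-\Phi)$ is convex, with $0<\Psi'<1$ [15]. It satisfies $\Psi'(w)=\Psi(w)(\Psi(w)-w)$, and $\Psi(w)-w\to0$ as $w\to\infty$. Define

$$g(u)=\max\Big\{\frac{\Psi(z+u)}{\varepsilon},\frac{\Psi(-z-u)}{1-\varepsilon}\Big\}.$$

The two branches cross at $u=0$, where $g'$ will mean the left derivative. Differentiation gives Stein's equation for $1/g$:

$$u+z+g'(u)/g(u)=g(u)\,(\varepsilon-\mathbf 1_{u\le0}).\tag{7}$$

The function $g$ is convex and comparable to $1+|u|$. It has two linear asymptotes, so $g'$ and $g-ug'$ are bounded. Hence $(x,\sigma)\mapsto\sigma g(x/\sigma)$ is Lipschitz, convex in $x$, and comparable to $\sigma+|x|$.

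For a real number $\gamma$, to be chosen later, put

$$x=\log(\mu/Q)-\gamma,\qquad u=x/\sigma,\qquad G=\sigma g(u).$$

We fix $\mu$ so that

$$P=\mu G/\mathbb EG.\tag{8}$$

Such a $\mu$ exists. On the compact convex set of distributions with $P/\kappa\le\mu\le\kappa P$, the function $G$ depends continuously on $\mu$ and obeys

$$L\lesssim G\lesssim U+\max|\log(P/Q)|+|\gamma|+\log\kappa .$$

For large $\kappa$, the map sending $\mu$ to the normalization of $P/G$ therefore preserves this set, and Brouwer's theorem applies. None of the estimates below depends on $\kappa$ or $\gamma$.

Equation (8) gives $p_j=\mu_jG/\mathbb E_jG$. Suppose that $y,y'$ differ in one position and $t=G(y)/G(y')\ge1$. Then $|x(y)-x(y')|\le C\lambda+\log t$. The Lipschitz property gives $t\le1+C(\lambda+\log t+U)/L$, so $t\lesssim U/L$. Thus

$$L/U\lesssim\mu_j/p_j\lesssim U/L.\tag{9}$$

In particular, $\mu_j\ge n^{-C}$. Also $\mathbb E\xi_j^4\le16\,\mathbb E\,\ell_j(Y_j)^4$, where $\ell_j(Y_j)=\log\mu_j(Y_j)-\log\tau(Y_j)+O(1)$. We conclude that

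$$\xi_j\lesssim\lambda,\qquad\sum_j\mathbb EV_j^2\le\sum_j\mathbb E\xi_j^4\lesssim n.\tag{10}$$

### B. The ensemble prepared by half of the outcomes

Let $S$ be a uniformly random set of $m$ positions, independent of $Y$. Write $\mathcal F=(S,Y_S)$ and $\sum'=\frac n{n-m}\sum_{j\notin S}$. For $j\notin S$, let $\nu_j$ be the law of $Y_j$ given $\mathcal F$.

Given $\mathcal F$, define a single-system ensemble $\hat R$: draw $j\notin S$ uniformly, draw $Y$ from $\mu(\cdot|Y_S)$, and prepare $\rho_j$. Put $\hat q=q_{\hat R}$ and $s=[nV(\hat R)]^{1/2}$. By Eq. (4),

$$n\hat q=\mathbb E\big[\textstyle\sum'p_j\big|\mathcal F\big],\quad nI(\hat R)=\mathbb E\big[\sum'D(p_j\|\hat q)\big|\mathcal F\big],\quad s^2=\mathbb E\big[\sum'V(p_j\|\hat q)\big|\mathcal F\big].$$

We will repeatedly use that, for $j\notin S$, none of $p_j,\mu_j,q_j,\nu_j,\hat q$ depends on $Y_j$. Define

$$\Delta=H(Y)-\sum_jH(Y_j|Y_{-j}),\qquad\chi=\sum_j\mathbb E\,\chi^2(p_j\|\mu_j),\qquad\mathcal E(f)=\sum_j\mathbb E\operatorname{Var}_jf,$$

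$$T=\mathbb E\,{\textstyle\sum'}\langle\mu_j-p_j,\log(\mu_j/\hat q)\rangle .$$

The quantity $\Delta\ge0$ is the gap in Han's inequality. It appears with a negative sign in (iv) below, where it will pay for the errors caused by correlations.

**Proposition 4.** The following bounds hold.

(i) $\mathbb E\sum'D(\mu_j\|\nu_j)\le2\Delta$ and $\mathbb E\,D\big(\mu(Y_{S^c}|Y_S)\,\|\bigotimes_{j\notin S}\nu_j\big)\le\Delta$.

(ii) $\mathbb E(\sigma-s)^2+\mathcal E(\sigma)\lesssim\mathbb E(\alpha-s)^2$.

(iii) $n\,\mathbb Eh^2(\tau,\hat q)\lesssim1+\chi$.

(iv) $\mathbb Ex+\gamma\le\mathbb E[nI(\hat R)+\omega(\hat q)]-\Delta+T+C\sqrt{1+\chi}$.

*Proof.* (i) Let $H_k$ be the average of $H(Y_j|Y_J)$ over $|J|=k$ and $j\notin J$. This sequence is nonincreasing, and the chain rule gives $\Delta=\sum_{k=0}^{n-1}(H_k-H_{n-1})\ge(m+1)(H_m-H_{n-1})$. The two quantities in (i) equal $n(H_m-H_{n-1})$ and $\sum_{k=m}^{n-1}(H_m-H_k)$.

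(ii) Put $\alpha_J=\mathbb E[\alpha|Y_J]$, and let $e_k$ be the average of $\mathbb E(\alpha-\alpha_J)^2$ over $|J|=k$. Then $e_k$ is nonincreasing, $e_m\le\mathbb E(\alpha-s)^2$, and $\mathbb E(\sigma-\alpha)^2\le e_m$. Moreover,

$$\mathcal E(\alpha_J)\le\sum_{j\in J}\mathbb E(\alpha_J-\alpha_{J\setminus j})^2,$$

and the right side averages to $k(e_{k-1}-e_k)$. Convexity of $\mathcal E$ and summation over $k$ give $\mathcal E(\sigma)\le2e_m$.

(iii) Let $\tau_S,\tau_{S^c}$ be the empirical distributions on $S,S^c$. Sampling without replacement gives

$$\mathbb E\chi^2(\tau_S\|\tau)+\mathbb E\chi^2(\tau_{S^c}\|\tau)\lesssim1/n.\tag{11}$$

Put $\hat\tau=\mathbb E[\tau_{S^c}|\mathcal F]=n^{-1}\mathbb E[\sum'\mu_j|\mathcal F]$. Convexity gives $\mathbb Eh^2(\tau_S,\hat\tau)\le\mathbb Eh^2(\tau_S,\tau_{S^c})\lesssim1/n$ and $n\,\mathbb Eh^2(\hat\tau,\hat q)\le\chi$. Now use the triangle inequality.

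(iv) By Eq. (5),

$$\mathbb Ex+\gamma=D(\mu\|Q)\le n\,\mathbb EH(\tau)-\sum_j\mathbb EH(\mu_j)-\Delta+\mathbb E\omega(\tau)+C.$$

By Eq. (11),

$$n\,\mathbb EH(\tau)=n\,\mathbb E\big[H(\tau_{S^c})+D(\tau_{S^c}\|\tau)\big]\le-\mathbb E\,{\textstyle\sum'}\log\hat q(Y_j)+C.$$

The two entropy terms therefore total at most $\mathbb E\sum'D(\mu_j\|\hat q)+C$. By convexity of $D(\cdot\|\hat q)$, this is at most $n\,\mathbb EI(\hat R)+T+C$. Finally, $|\omega(\tau)-\omega(\hat q)|\lesssim\sqrt n\,h(\tau,\hat q)$, and (iii) applies. ∎

### C. Half of the outcomes predict the dispersion

In case A put $K=1+\Delta+\chi$. In case B let $\mathcal B$ be the event $I(\hat R)<W-\delta$, and put $K=1+\Delta+\chi+n\Pr(\mathcal B)$. Outside $\mathcal B$ we have $\hat q\ge c$ and $s\ge L$. Define

$$\Theta=\mathbb E\,{\textstyle\sum'}\log^2[q_j(Y_j)/\hat q(Y_j)].$$

**Proposition 5.** In case A,

$$\Theta+\mathbb E(\beta-s)^2\lesssim\lambda^2K.$$

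In case B,

$$\Theta+\mathbb E(\alpha-s)^2\lesssim K,\qquad\mathbb E|\beta^2-s^2|\lesssim\sqrt{nK}+\lambda^2K.$$

*Proof.* *Step 1: pointwise estimates.* The inequalities $\log t\le t-1$ and $1-e^{-t}\ge t/(1+t)$, for $t>0$, give

$$\sqrt v\,|\log(v/w)|\le\big(2+\log_+(v/w)\big)\,|\sqrt v-\sqrt w|.\tag{12}$$

Let the entries of $p,p',q,q'$ have logarithms $O(\lambda)$, and write $h=h(p,p')$. View $\xi$ as a Euclidean norm. The triangle inequality gives

$$\sum_ap(a)[\xi(p,q,a)-\xi(p,q',a)]^2\le2\sum_ap(a)\log^2\frac{q(a)}{q'(a)},\tag{13}$$

$$\sum_ap(a)[\xi(p,q,a)-\xi(p',q,a)]^2\lesssim\lambda^2h^2+\sum_ap(a)\log^2\frac{p(a)}{p'(a)}\lesssim\lambda^2h^2,\tag{14}$$

where the last step uses Eq. (12). Since $\sqrt V=\|\sqrt p\,\xi\|_2$ and $\xi\lesssim\lambda$, the same bounds hold for the squared differences of $\sqrt{V(\cdot\|\cdot)}$.

If in addition $c\le q\le1$, then

$$|V(p\|q)-V(p'\|q)|\lesssim h,\qquad\sum_ap(a)\big|\xi(p,q,a)^2-\xi(p',q,a)^2\big|\lesssim h+\lambda^2h^2.\tag{15}$$

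The first bound holds because $v^2\log v$ and $v^2\log^2v$ are Lipschitz on $[0,1]$.

For the second, each term of $\xi^2$ has the form $v^2(2\log v+t)_+^2$, with $v=\sqrt{p(b)}$ and $t=-\log p(a)+\log[q(a)/q(b)]$. Its derivatives in $v$ and $t$ are $O(1+t^2)$ and $O(|t|)$. Put $k_a=1+|\log p(a)|$ and $r_a=|\log[p(a)/p'(a)]|$. The change in $\xi^2$ is then $O(k_a^2h+(k_a+r_a)r_a)$. If $r_a\le1$, Eq. (12) gives $p(a)k_ar_a\lesssim h$. If $r_a>1$, then $p(a)\lesssim h^2$. This proves Eq. (15).

*Step 2: the bounds on $\Theta$.* By Eq. (6), we may replace $q_j(Y_j)$ by $\tau(Y_j)$. The resulting sum is at most $2n\sum_a\tau(a)\log^2[\tau(a)/\hat q(a)]$. By Eq. (12) and Prop. 4(iii), its mean is $O(\lambda^2K)$. In case B its contribution outside $\mathcal B$ is $O(K)$.

In case B, Eq. (9) also gives $\hat\tau\lesssim\hat q$. Hence

$$\mathbb E\big[{\textstyle\sum'}\log^2\hat q(Y_j)\big|\mathcal F\big]=n\sum_a\hat\tau(a)\log^2\hat q(a)\lesssim n.$$

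Since also $\sum'\log^2\tau(Y_j)\lesssim n$, the event $\mathcal B$ contributes $O(n\Pr(\mathcal B))$.

*Step 3: interpolation.* We pass from $\beta^2$ to $s^2$ through

$$b_1={\textstyle\sum'}\xi_j^2,\quad b_2={\textstyle\sum'}\xi(\mu_j,\hat q,Y_j)^2,\quad b_3={\textstyle\sum'}\xi(\nu_j,\hat q,Y_j)^2,\quad b_4={\textstyle\sum'}V(\nu_j\|\hat q).$$

Sampling without replacement and Eq. (13) give

$$\mathbb E[(b_1-\beta^2)^2|Y]\lesssim\sum_j\xi_j^4,\qquad\mathbb E(\sqrt{b_1}-\sqrt{b_2})^2\le2\Theta.\tag{16}$$

Fix $\mathcal F$. Under $\bigotimes\nu_j$, the variable $b_3$ is a sum of independent terms in $[0,C\lambda^2]$. Its mean is $b_4$, and its variance is some $v\lesssim\lambda^2b_4$. In case B we also have $v\lesssim n$ outside $\mathcal B$.

For a suitable $C$, let $Z\ge0$ be the least number with

$$|b_3-b_4|\le C\big(\sqrt{vZ}+\lambda^2Z\big).\tag{17}$$

Under $\bigotimes\nu_j$, Bernstein's inequality gives $\Pr[Z>t]\le2e^{-t}$, so $e^{Z/2}$ has mean at most $3$. The entropy inequality $\mathbb E_\mu f\le D(\mu\|\nu)+\log\mathbb E_\nu e^f$ and Prop. 4(i) then give

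$$\mathbb EZ\le2(\Delta+\log3)\lesssim K.$$

*Step 4: case A.* Since $\sum_j\xi_j^4\lesssim\lambda^2\beta^2$, Eq. (16) gives $\mathbb E(\beta-\sqrt{b_1})^2\lesssim\lambda^2$. Equation (14) and Prop. 4(i) give $\mathbb E(\sqrt{b_2}-\sqrt{b_3})^2\lesssim\lambda^2\Delta$. Equation (17) gives $(\sqrt{b_3}-\sqrt{b_4})^2\lesssim\lambda^2Z$, as one sees by separating $\lambda^2Z\le b_4$ from $\lambda^2Z>b_4$. Finally,

$$\mathbb E(\sqrt{b_4}-s)^2\lesssim\lambda^2\,\mathbb E\,{\textstyle\sum'}h^2(\nu_j,p_j)\lesssim\lambda^2(\Delta+\chi).$$

Together with the second bound in Eq. (16), these prove the claim.

*Step 5: case B.* Equations (10) and (16) give $\mathbb E|\beta^2-b_2|\lesssim\sqrt{nK}+K$. Outside $\mathcal B$, Eqs. (15) and (17) bound the contributions of $|b_2-b_3|$ and $|b_3-b_4|$ by $C(\sqrt{nK}+\lambda^2K)$. Equation (15) and Cauchy–Schwarz give

$$\mathbb E\,\mathbf 1_{\mathcal B^c}(b_4-s^2)^2\lesssim n\,\mathbb E\,{\textstyle\sum'}h^2(\nu_j,p_j)\lesssim nK.\tag{18}$$

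Since $\mathbb E\beta^4\lesssim n^2$, we also have $\mathbb E\,\mathbf 1_{\mathcal B}|\beta^2-s^2|\lesssim n\sqrt{\Pr(\mathcal B)}\le\sqrt{nK}$. This proves the bound on $\mathbb E|\beta^2-s^2|$.

For $\alpha$, use the chain

$$\bar\beta^2,\qquad{\textstyle\sum'}V_j,\qquad{\textstyle\sum'}V(\mu_j\|\hat q),\qquad b_4,\qquad s^2 .$$

The clipped square roots of $b$ and $b'$ differ by at most $\min\{|\sqrt b-\sqrt{b'}|,|b-b'|/L\}$. In mean square, the first link therefore costs $O(1)$, by sampling and Eq. (10). The second costs at most $2\Theta$. Outside $\mathcal B$, the last two cost $O(K)$, as in Eq. (18), and $s$ is unaffected by clipping. On $\mathcal B$ we use $(\alpha-s)^2\le U^2\lesssim n$. ∎

### D. Proof of Proposition 3

By Cauchy–Schwarz and $p_j=\mu_jG/\mathbb E_jG$,

$$T\le\sqrt{\chi\Theta}-\sum_j\mathbb E\,\frac{\operatorname{Cov}_j(G,\ell_j)}{\mathbb E_jG}.$$

Fix $Y_{-j}$, and let subscripts denote the value of $Y_j$. Then $x_b-x_a=\ell_j(b)-\ell_j(a)$, so

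$$\operatorname{Cov}_j(G,\ell_j)=\sum_{a,b}\mu_j(a)\mu_j(b)(G_b-G_a)(x_b-x_a)_+ .$$

Convexity in $x$ and the Lipschitz property in $\sigma$ give

$$G_b-G_a\ge g'(u_a)(x_b-x_a)-C|\sigma_b-\sigma_a|.$$

Therefore

$$\operatorname{Cov}_j(G,\ell_j)\ge\mathbb E_j[g'(u)\xi_j^2]-C\sqrt{V_j\operatorname{Var}_j\sigma}.$$

Set $\Lambda=\sum_j\mathbb E[V_j/(\mathbb E_j\sigma)^2]$. The Lipschitz property also gives

$$\chi=\sum_j\mathbb E\Big(\frac G{\mathbb E_jG}-1\Big)^2\lesssim\Lambda+\frac{\mathcal E(\sigma)}{L^2}.\tag{19}$$

In the main term, replace $1/\mathbb E_jG$ by $1/G$ and bound the difference by Cauchy–Schwarz. Then replace $\beta^2$ by $\sigma^2$. Since $g'$ is bounded and $G\gtrsim\sigma$, we obtain $T\le-\mathbb E[\sigma g'(u)/g(u)]+C\,\mathrm{Err}$, where

$$\begin{aligned}\mathrm{Err}={}&\sqrt{1+\chi}+\mathbb E|\sigma-s|+\sqrt{\chi\Theta}+\sqrt{\Lambda\,\mathcal E(\sigma)}\\&+\Big(\chi\,\mathbb E\sum_j\frac{\xi_j^4}{\sigma^2}\Big)^{1/2}+\mathbb E\frac{|\beta^2-\sigma^2|}\sigma .\end{aligned}$$

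The first two terms are included for the next step. Insert the bound on $T$ in Prop. 4(iv), add $z\,\mathbb E\sigma$, and use Eq. (7). The result is

$$\mathbb E\big[G(\varepsilon-\mathbf 1_{x\le0})\big]\le\mathbb E\big[nI(\hat R)+zs+\omega(\hat q)\big]-\gamma-\Delta+C\,\mathrm{Err}.\tag{20}$$

The bracket on the right never exceeds $F$.

*Case A.* Put $\zeta=1+\lambda^2K/L^2$. Since $|\alpha-s|\le|\beta-s|+L$, Props. 4(ii) and 5 give

$$\Theta+\mathbb E(\sigma-s)^2+\mathbb E(\beta-\sigma)^2+\mathcal E(\sigma)\lesssim L^2\zeta .$$

Thus $\mathbb E[\beta^2/\sigma^2]\lesssim\zeta$. From $V_j=\mathbb E_j\xi_j^2$ and $1/\mathbb E_j\sigma\le1/\sigma+|\sigma-\mathbb E_j\sigma|/L^2$ we get

$$\Lambda\lesssim\mathbb E[\beta^2/\sigma^2]+\lambda^2\mathcal E(\sigma)/L^4\lesssim\zeta .$$

By Eq. (19), $\chi\lesssim\zeta$. Since $\lambda^2/L^2\to0$, this implies $K\lesssim1+\Delta$.

Use $\xi_j\lesssim\lambda$ and $|\beta^2-\sigma^2|/\sigma\le2|\beta-\sigma|+(\beta-\sigma)^2/L$. Every term of Err is then $O(L\zeta)$, so

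$$\mathrm{Err}\lesssim C_1\lambda^2+(1+\Delta)/C_1 .$$

For $C_1$ large enough, the right side of Eq. (20) is at most $F-\gamma+C'\lambda^2$.

*Case B.* Here $\sigma$ is comparable to $\sqrt n$. Equation (10) gives $\Lambda\lesssim1$ and $\mathbb E\sum_j\xi_j^4/\sigma^2\lesssim1$. Proposition 4(ii) gives $\mathcal E(\sigma)\lesssim U^2$, so $\chi\lesssim1$. Propositions 4(ii) and 5 now yield

$$\mathrm{Err}\lesssim\sqrt K+\lambda^2K/\sqrt n,\qquad K\lesssim1+\Delta+n\Pr(\mathcal B).$$

On $\mathcal B$, the bracket in Eq. (20) is at most $F-\delta n/2$. The negative terms $-\Delta-\delta n\Pr(\mathcal B)/2$ absorb $C\,\mathrm{Err}$ up to a constant. The right side of Eq. (20) is therefore at most $F-\gamma+C'$.

*Conclusion.* Choose $\gamma=F+C'\lambda^2$ in case A and $\gamma=F+C'$ in case B. Equations (20) and (8) give $P\{x\le0\}\ge\varepsilon$. On this event,

$$\frac PQ=\frac{e^{\gamma+x}G}{\mathbb EG}\lesssim e^\gamma\,\frac{e^x(U+|x|)}L\lesssim e^\gamma\,\frac UL .$$

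The factor $U/L$ is $O(\sqrt n)$ in case A and $O(1)$ in case B. ∎

### E. Additivity at finite blocklength

We return to the original POVM and state the main result.

**Proposition 6.** For every $N$ and $\varepsilon\in(0,1)$ there is $C$ such that, for every $N$-outcome POVM and every $n\ge2$,

$$W_{n,\varepsilon}(\Pi)-C\log n\le\log M_\otimes(n,\varepsilon)\le\log M(n,\varepsilon)\le W_{n,\varepsilon}(\Pi)+C\log^2n .$$

If $V_->0$, then, with constants depending on $\Pi$ and $\varepsilon$,

$$\log M(n,\varepsilon)\le F+\tfrac12\log n+O(1)=W_{n,\varepsilon}(\Pi)+O(\log n).$$

*Proof.* The lower bound is Prop. 2. For the upper bounds, take a code with $M$ messages and disjoint decoding sets $\mathcal D_i$. Passing to $\Pi^\eta$ increases its error by at most $n\eta$.

Apply Prop. 3 with $\varepsilon'=\varepsilon+n\eta+n^{-1/2}$, which changes $F$ by $O(1)$. Message $i$ is decoded correctly with probability at most $1-\varepsilon'+Ce^{F+r}Q(\mathcal D_i)$. Averaging over $i$ gives $M\le C\sqrt n\,e^{F+r}$. ∎

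## IV. Classes of quantum measurements

### A. Regular POVMs

**Definition 2.** A POVM is *regular* if $V_->0$ and there are $c>0$ and a finite set $\mathcal O$ of outcome distributions, each with $D(p\|q^*)=W$, such that for all $\rho$

$$W-D(p_\rho\|q^*)\ge c\min_{p\in\mathcal O}h^2(p_\rho,p).\tag{21}$$

It is *nonsingular* if some maximally informative ensemble of dispersion $V_\varepsilon$ contains two states that give different nonzero probabilities to one outcome.

It suffices to check Eq. (21) on pure states. Indeed, for $p=\sum_iw_ip_i$,

$$W-D(p\|q^*)=\sum_iw_i\big[W-D(p_i\|q^*)+D(p_i\|p)\big],$$

and the triangle inequality extends Eq. (21) to mixtures with constant $c/2$. In particular, Eq. (21) holds when the pure maximizers of $D(p_\rho\|q^*)$ are finite in number and nondegenerate.

**Proposition 7.** For a regular POVM, $\log M(n,\varepsilon)$ is at most the right side of Eq. (2). If the POVM is also nonsingular, Eq. (2) holds for both $M$ and $M_\otimes$, so $M/M_\otimes$ is bounded in $n$.

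*Proof.* Let $d=W-I(R)$ be small. By Eq. (3), $h(q_R,q^*)\le\sqrt d$. Replace each outcome distribution of $R$ by a nearest element of $\mathcal O$. By Eqs. (3) and (21), the average displacement is $O(\sqrt d)$.

The function $V(p\|q)$ is Lipschitz in $(\sqrt p,q)$ for $q$ near $q^*$. We thus obtain weights $w_p$ on $\mathcal O$ with

$$\sum_pw_p\,p=q^*+O(\sqrt d),\qquad\sum_pw_pV(p\|q^*)=V(R)+O(\sqrt d).$$

Hoffman's bound [16] says that the distance to a nonempty polyhedron is at most a constant times the violation of its constraints. Hence a change of $O(\sqrt d)$ in the weights makes the mixture exactly $q^*$, which gives a maximally informative ensemble.

So $V(R)$ lies within $O(\sqrt d)$ of $[V_-,V_+]$. This also holds trivially when $d$ is not small. Therefore

$$F\le nW+z\sqrt{nV_\varepsilon}+\sup_{d\ge0}\big(C\sqrt{nd}-nd\big),$$

and Prop. 6 gives the upper bound.

For the lower bound, restrict the inputs to the ensemble in Definition 2. Polyanskiy [7, Cor. 54] (see also [8]) proved that a finite classical channel attains the right side of Eq. (2) if an optimal input of dispersion $V_\varepsilon$ has positive reverse dispersion. This means that the information density is not a function of the output alone, which is exactly nonsingularity. ∎

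### B. Stabilizer POVMs

The $k$-qubit stabilizer POVM measures a uniformly random stabilizer basis and reports the basis and the result. For $k=1$ it is the octahedral POVM, whose informational power is known [17]. Entropy bounds for general $k$ appear in [18]. A recursion over Pauli observables is used for the Fisher information of this POVM in [19].

**Proposition 8.** The stabilizer POVM is regular and nonsingular, so Eq. (2) holds. With logarithms in base 2,

$$W=\sum_{l=1}^k\frac1{2^l+1},\qquad V_\pm=\sum_{l=1}^k\frac{2^l}{(2^l+1)^2}.$$

*Proof.* Measure $k$ independent commuting Pauli operators in sequence, each uniform among the admissible ones. By Clifford symmetry, the resulting basis is uniform. When $l$ logical qubits remain, the next operator is uniform, up to sign, over their $4^l-1$ nontrivial Pauli operators. The squared expectations of these sum to at most $2^l-1$.

A sign with mean $r$ has entropy $1-\sum_{i\ge1}r^{2i}/[2i(2i-1)\ln2]$. The coefficients of this series are positive and sum to one, so the entropy deficit is at most $r^2-cr^2(1-r^2)$. With $r_O=\operatorname{Tr}[\rho O]$ for each Pauli operator $O$, the chain rule gives

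$$D(p_\rho\|\mathrm{unif})\le\sum_{l=1}^k\frac1{2^l+1}-c'\sum_Or_O^2(1-r_O^2).$$

Stabilizer states give equality at every step, and their uniform ensemble has uniform output. This determines $W$ and $q^*$.

Among pure states, the last sum vanishes only on stabilizer states. At angle $\theta$ from such a state, $\sum_O(1-r_O)=2^k\sin^2\theta$, where $O$ runs over its stabilizer group. For small $\theta$ the last sum is thus at least a multiple of $\theta^2$, while $h\le\theta$. Compactness now gives Eq. (21).

For a stabilizer input, the information density counts the deterministic steps. These occur independently, with probabilities $1/(2^l+1)$, which gives $V_\pm$. Two stabilizer states with squared overlap $1/2$ show nonsingularity. ∎

### C. A POVM that is superadditive at zero error

The hypothesis $\varepsilon>0$ cannot be removed. Duan [20] found zero-error superadditivity for an entanglement-breaking channel used together with a noiseless qubit. The next example also relies on a Bell pair, but it needs only two uses of one measurement.

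**Proposition 9.** For every $k\ge2$ there is a POVM in dimension $4k$ with $M_\otimes(n,0)\le2^n$ and $M(n,0)\ge k^{\lfloor n/2\rfloor}$.

*Proof.* Fix $k$ real qubit bases, no two of which share a ray. The input consists of a flag $f\in\{0,1\}$, a label $i\in\{1,\dots,k\}$ and a qubit. The POVM reads $f$ and $i$, draws $l\ne i$ uniformly, and measures the qubit in basis $l$, with result $b$. It reports only the unordered pair $\{i,l\}$ and the bit $b\oplus f\mathbf 1_{i>l}$.

A pure qubit state is orthogonal to at most one of the basis vectors. So for every input state there are $i$ and $b$ such that all outcomes $(\{i,l\},b)$ with $l\ne i$ are possible. Call one such $b$ the colour of the state. Two states of the same colour share a possible outcome. Product codewords must therefore have distinct colour sequences, and $M_\otimes(n,0)\le2^n$.

To send $i$ in two uses, take flags $0$ and $1$, both labels equal to $i$, and the qubits in the state $(|00\rangle+|11\rangle)/\sqrt2$. If the two reported pairs differ, their intersection is $\{i\}$. If they coincide, the qubits were measured in the same real basis and gave equal results. The parity of the reported bits is then $\mathbf 1_{i>l}$, which identifies $i$. ∎

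## V. Conclusions

We have strengthened the additivity of the informational power to a statement about the number of messages at finite blocklength. At fixed nonzero error, entangled codewords gain $O(\log^2n)$ bits for every measurement, $O(\log n)$ bits when $V_->0$, and $O(1)$ bits for regular nonsingular measurements. At zero error they can increase the rate itself.

We do not know whether $\log^2n$ can be replaced by $\log n$ uniformly over measurements. The proof uses the classical nature of the output, and its extension to all entanglement-breaking channels remains open.
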